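# Garside calculus without dominoes or grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy and Gebhardt showed that a Garside family yields quadratic algorithms for normal forms and the Word Problem, in a left-cancellative category and, when the family is strong, in its groupoid of fractions. We prove this directly from the definitions. The positive case follows from one equivalence relation, and the signed case from one invariant of paths. We also give a short proof of the criterion behind their cubic test for Garside germs. Invertible elements are allowed throughout, and no Noetherian condition is assumed.

## 1. The theorem

### Definitions

We compose from left to right, write products only when they are defined, and write 1 for any identity. Let $C$ be a left-cancellative category and $C^\times$ its family of invertible elements. Write $f\preceq g$ if $g\in fC$. By left cancellation, $f\preceq g\preceq f$ implies $g\in fC^\times$.

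Fix $S\subseteq C$ and put $T=SC^\times\cup C^\times$. A path $g_1|\cdots|g_n$ is *greedy* if
$$s\preceq fg_ig_{i+1}\ \Longrightarrow\ s\preceq fg_i\qquad(s\in S,\ f\in C,\ i<n).$$
Letting $s$ range over $T$ gives the same condition. A greedy path is *normal* if its entries lie in $T$. The family $S$ is a *Garside family* if every element of $C$ is the product of a normal path.

The category $C$ is *left-Ore* if it is cancellative and any two elements with the same target have a common left multiple. It is *Ore* if the mirror condition also holds. By Ore's theorem, a left-Ore category embeds in a groupoid $G=C^{-1}C$.

Elements $u,v\in C$ with the same source are *left-disjoint* if, whenever $u^{-1}v=u'^{-1}v'$ with $u',v'\in C$, some $h\in C$ satisfies $u'=hu$ and $v'=hv$. A *signed path* has letters $a$ and $\bar a$, where $a\in T$ and $\bar a$ has value $a^{-1}$. It is *symmetric normal* if it has the form
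$$\bar b_q|\cdots|\bar b_1|a_1|\cdots|a_p,$$
where $a_1|\cdots|a_p$ and $b_1|\cdots|b_q$ are normal and $a_1,b_1$ are left-disjoint. A missing first entry is read as 1.

The algorithms use four maps on pairs $a,b\in T$.

| Map | Input | Output |
|---|---|---|
| $W$ | $ab$ defined | a normal pair $(c,d)$ with $cd=ab$ |
| $E$ | any pair | the $e\in C^\times$ with $ae=b$, or failure if there is none |
| $L$ | same target | left-disjoint $c,d\in T$ with $ab^{-1}=c^{-1}d$ |
| $R$ | same source | any $c,d\in T$ with $a^{-1}b=cd^{-1}$ |

A Garside family is *strong* if $L$ exists. We shall see that $W$ exists for every Garside family, and that $R$ exists if in addition $C$ is Ore.

As in [DG], one step is a call to one of these maps, a product of an invertible element with a letter, an identity test, or a comparison of objects. If $T$ is finite, all of these are table lookups.

**Theorem 1.** *Let $S$ be a Garside family in a left-cancellative category $C$.*

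**(A)** *A normal path of length $n$ can be multiplied on the left by an element of $T$ and renormalized with $n$ calls to $W$. Any $T$-path of length $n$ can be normalized with $n(n-1)/2$ calls.*

**(B)** *Using $E$, equality in $C$ is decidable in $O(n)$ steps for normal paths of length at most $n$. Using $W$ too, it is decidable in $O(n^2)$ steps for arbitrary $T$-paths.*

*Suppose in addition that $C$ is left-Ore and $S$ is strong.*

**(C)** *Using $W$ and $L$, a signed path of length $n$ whose positive letters precede its negative letters can be put in symmetric normal form in $O(n^2)$ steps. If $C$ is Ore, the same holds for every signed path, using $R$ too.*

**(D)** *Using $W$, $E$ and $L$, one can decide in $O(n^2)$ steps whether a signed path of length $n$ represents an identity of $G$.*

The paper [DG] labels no statement as its main theorem. Theorem 1 collects its central results on normal forms and the Word Problem, namely Propositions 4.3, 4.5, 4.13, 5.6, 5.10 and 5.24 in the arXiv numbering. Section 4 treats its recognition result for germs. We do not treat recognition from presentations (for recent progress see [Me]) or the variants for bounded families.

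### Known proofs

For braids, these results go back to Garside [G], Thurston [E, Ch. 9], and ElRifai and Morton [EM]. In full generality, the simplest proofs I know are those of [DG] and [F, Ch. III], which build on [DDM]. The proof in [DG] rests on:

- the first domino rule (Lemma 1.16);
- uniqueness of normal decompositions (Proposition 1.11), proved in [DDM] through a lemma on grouping entries;
- the construction and termination of reversing grids (§2.1);
- the fact that these grids compute lcms (Proposition 4.22), proved by completeness of reversing or by pasting lcm squares;
- the equivalence between symmetric normality and left-lcms (Lemma 1.20).

The first, second and last are quoted there without proof. The later theory of quadratic normalization [DGu, D2] also proceeds through the domino rule.

### What is new

The algorithms are essentially those of [DG]. The contribution is the proof, which uses none of the five results above. They are replaced by two observations.

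1. Greediness of $a|b$ is the equation $a\sim ab$, for an equivalence relation that is compatible with left multiplication by definition.
2. Applying $L$ does not change the common lower bounds of the vertices of a signed path.

The first is a Myhill–Nerode construction. It takes the place of the head law $H(fg)=H(fH(g))$ of [Mi, DDM], and it avoids choosing heads modulo invertible elements. The second uses Dehornoy's reversing moves [D1] and the classical prefix order on a group of fractions [E, EM].

The proof also needs fewer hypotheses than the one in [DG]. Part (C) uses arbitrary common right multiples instead of right-lcms, and part (D) uses no right multiples. The only outside result is Ore's theorem, which is already needed to state (C) and (D).

## 2. The positive case

For $g,h\in C$ with the same source, define
$$g\sim h\iff \text{for every } f\in C,\ fg \text{ and } fh \text{ have the same left divisors in } T.$$
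Using $S$ in place of $T$ gives the same equivalence relation. Call $t$ a *head* of $g$ if $t\in T$ and $t\sim g$. Three facts are immediate.

1. If $g\sim h$, then $fg\sim fh$.
2. The path $a|b$ is greedy if and only if $a\sim ab$.
3. A head of $g$ left-divides $g$.

**Lemma 2.** *A path $g_1|\cdots|g_n$ is greedy if and only if $g_i\sim g_i\cdots g_n$ for all $i$.*

*Proof.* By induction on $n$, we may assume that both conditions hold for $g_2|\cdots|g_n$. Then $g_1g_2\sim g_1\cdots g_n$ by (1). By (2), the two conditions agree at $i=1$. ∎

**Proof of (A).** Let $a_1|\cdots|a_n$ be normal and let $b_0\in T$. Compute $(c_i,b_i)=W(b_{i-1},a_i)$ for $i=1,\dots,n$. Then
$$c_i\ \sim\ c_ib_i\ =\ b_{i-1}a_i\ \sim\ b_{i-1}a_i\cdots a_n\ =\ c_i\cdots c_nb_n .$$
By Lemma 2, $c_1|\cdots|c_n|b_n$ is a normal decomposition of $b_0a_1\cdots a_n$. To normalize an arbitrary path, insert its letters from last to first. This takes $0+1+\dots+(n-1)$ calls. ∎

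When $S$ is a Garside family, Lemma 2 shows that every element has a head.

**Lemma 3.** *If every element has a head, then $fg\in T$ implies $g\in T$.*

*Proof.* Let $t$ be a head of $g$. Then $fg$ is a head of $ft$ by (1), so $fg\preceq ft$. Thus $g\preceq t\preceq g$, and $g\in tC^\times\subseteq T$. ∎

In particular, $eb\in T$ for $e\in C^\times$ and $b\in T$, because $e^{-1}(eb)=b$.

**Proof of (B).** By (A), it suffices to compare normal paths. Reject if their sources or their targets differ. Otherwise append identities to obtain normal paths $a_1|\cdots|a_n$ and $b_1|\cdots|b_n$ of equal length. Put $e_0=1$ and compute
$$e_i=E(a_i,\ e_{i-1}b_i)\qquad(i=1,\dots,n).$$
Accept if no call fails and $e_n=1$. As long as no call has failed, we have
$$a_1\cdots a_i\,e_i=e_0\,b_1\cdots b_i. \tag{$*$}$$
So acceptance implies that the products are equal.

Conversely, suppose that the products are equal and that $e_{i-1}$ has been found. By $(*)$ and left cancellation, $a_i\cdots a_n=e_{i-1}b_i\cdots b_n$. Lemma 2 and (1) give $a_i\sim e_{i-1}b_i$. Both sides lie in $T$, so each divides the other by (3), and the next call succeeds. Finally, $(*)$ at $i=n$ gives $e_n=1$. ∎

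This also proves that normal decompositions are unique up to the invertible elements $e_i$.

## 3. The signed case

Extend $\preceq$ to $G$ by setting $x\preceq y$ if $y\in xC$. This preorder is invariant under left multiplication. A *meet* is a greatest common lower bound in $G$.

The pairs $u',v'\in C$ with $u'^{-1}v'=u^{-1}v$ are exactly the pairs $z^{-1}u,\ z^{-1}v$ with $z\preceq u$ and $z\preceq v$. Left-disjointness asks that every such $z^{-1}$ lie in $C$. Therefore
$$u,v\text{ are left-disjoint}\iff 1\text{ is a meet of }u\text{ and }v.$$

Consider two moves on signed paths.

- *Lowering* replaces $a|\bar b$ by $\bar c|d$, where $(c,d)=L(a,b)$.
- *Raising* replaces $\bar a|b$ by $c|\bar d$, where $(c,d)=R(a,b)$.

Each move preserves the value and the length of the path, and exchanges two adjacent signs. So insertion sort on the signs lowers any path of length $n$ to a *valley* $\bar u|v$ in $O(n^2)$ steps. Likewise, it raises any path to a *hill* $v|\bar u$. Here $u$ and $v$ denote positive paths as well as their values, and $\bar u$ is the formal inverse of $u$.

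**Proof of (D).** Lower the path to a valley $\bar u|v$, and test whether $u=v$ by (B). ∎

The *vertices* of a signed path are the values of its prefixes, including the empty prefix. Its *floor* is the set of common lower bounds of all its vertices.

**Lemma 4.** *Lowering preserves the floor.*

*Proof.* Only one vertex changes. Let $x$ and $y$ be its neighbours. The old vertex $xa$ lies above $x$. The new vertex $m$ is a meet of $x=mc$ and $y=md$, because $c,d$ are left-disjoint. In both cases, every common lower bound of $x$ and $y$ already lies below the middle vertex. ∎

**Proof of (C).** Raising first if necessary, we may assume that the path is a hill, with value $g$. Its vertices include 1 and $g$, and each vertex lies above one of these two. So its floor is the set of common lower bounds of 1 and $g$.

Lower the hill to a valley $\bar u|v$. The vertex $u^{-1}$ lies below 1 and $g$. By Lemma 4 it lies above all their common lower bounds, so it is a meet of 1 and $g$. Multiplying by $u$, we see that 1 is a meet of $u$ and $v$.

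Use (A) to normalize $u$ to $b_1|\cdots|b_q$ and $v$ to $a_1|\cdots|a_p$. Since $1\preceq b_1\preceq u$ and $1\preceq a_1\preceq v$, the identity is also a meet of $b_1$ and $a_1$. Hence $\bar b_q|\cdots|\bar b_1|a_1|\cdots|a_p$ is symmetric normal. ∎

This completes the proof of Theorem 1.

### The local maps

**The data of [DG] supply $L$ and $R$.** Read empty outputs as identities. A short right-lcm selector on $T$ returns $c,d\in T$ with $ac=bd$, so it is a map $R$.

A short left-lcm selector returns $c,d\in T$ such that $ca=db$ is a left-lcm of $a$ and $b$. If $c'^{-1}d'=c^{-1}d$, then $c'a=d'b=hca=hdb$ for some $h\in C$. Thus $c'=hc$ and $d'=hd$, and the selector is a map $L$.

**The maps $W$ and $R$ exist.** Assume only that every element has a head. For $W$, take a head $t$ of $ab$. Then $a\preceq t\preceq ab$, so $t=ax$ and $b=xd$ for some $x,d$. Lemma 3 gives $d\in T$, and $t\sim td$ shows that $t|d$ is normal.

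For $R$, suppose that $C$ is Ore, and take a head $t$ of a common right multiple of $a$ and $b$. Then $t=ac=bd$ for some $c,d$, which lie in $T$ by Lemma 3.

The proof of (A) used nothing about $S$ except the existence of $W$. We therefore obtain the following criterion.

**Corollary 5.** *The family $S$ is a Garside family if and only if $T$ generates $C$ and every element has a head.*

## 4. Recognizing Garside germs

A *germ* is a family $S$ of arrows, with identities and a partial product $\bullet$ that respects sources and targets. It satisfies $1\bullet a=a=a\bullet1$. Moreover, when $a\bullet b$ and $b\bullet c$ are defined, $(a\bullet b)\bullet c$ is defined exactly when $a\bullet(b\bullet c)$ is, and then they are equal.

The germ is *left-associative* if $b\bullet c$ is defined whenever $(a\bullet b)\bullet c$ is. It is *left-cancellative* if $a\bullet x=a\bullet y$ implies $x=y$. Write $x\preceq_S b$ if $b=x\bullet y$ for some $y$. For composable $a,b$, put
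$$J(a,b)=\{x\in S: x\preceq_S b\text{ and }a\bullet x\text{ is defined}\}.$$
Let $M$ be the category generated by $S$ subject to the relations $a|b=a\bullet b$, with the identities of $S$ identified with empty paths.

Following [DDM], a *Garside germ* is the germ induced on a Garside family that contains the identities and is closed under right divisors.

The closure condition is omitted in [DG, Definition 3.13], but the next theorem needs it. For example, $\{0,1,2,3\}$ is a Garside family in the group $\mathbb Z/5$, and its germ presents that group. Yet $(1\bullet2)\bullet2$ is defined while $2\bullet2$ is not.

**Theorem 6** ([DDM, Proposition 5.9]; [DG, Propositions 3.16 and 3.19]). *A germ $S$ is a Garside germ if and only if it is left-associative, it is left-cancellative, and every $J(a,b)$ has a $\preceq_S$-greatest element. In that case $M$ is left-cancellative and $S$ embeds in $M$ as a Garside family. For a germ with $n$ elements, given by its table, this is decidable in $O(n^3)$ steps.*

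The known proof selects greatest elements that obey an exact coherence law, extends head and tail functions to paths, and checks these against the relations. We show instead that each element of $M$ has a greatest factorization in a natural preorder. This gives cancellation and heads together, and no coherent selection is needed.

Step 1 below is the standard embedding argument (compare [DDM, §4]). The use of an action to handle the relations goes back to van der Waerden [W].

*Proof.* Suppose first that the three conditions hold.

**Step 1: embedding.** Let $\lambda_a$ be the partial map $x\mapsto a\bullet x$. The germ axioms and left-associativity give $\lambda_1=\mathrm{id}$ and $\lambda_{a\bullet b}=\lambda_a\circ\lambda_b$. So $\lambda_g$ is well defined for $g\in M$, and $\lambda_g(x)$ represents $gx$ whenever it is defined.

Since $\lambda_a(1)=a$, the germ embeds in $M$. If $fg\in S$, then $\lambda_f(\lambda_g(1))$ is defined, so $g\in S$. If also $f\in S$, this shows that $f\bullet g$ is defined. Hence $\bullet$ and $\preceq_S$ are induced from $M$, and we have:

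- **(a)** If $fg\in S$, then $g\in S$.
- **(b)** If $a\in S$ and $ax=ay\in S$, then $x=y$.

**Step 2: cuts.** A *cut* is a composable pair $\alpha=(s,g)$ with $s\in S$ and $g\in M$. Its *value* is $|\alpha|=sg$. Preorder the cuts by
$$(s,g)\le(s',g')\iff s'=sx\text{ and }g=xg'\text{ for some }x\in M.$$
Comparable cuts have the same value, and $(1,|\alpha|)\le\alpha$ always holds. If $a\in S$ and $as\in S$, we say that $a\alpha=(as,g)$ *exists*.

- **(c)** If $a\alpha$ and $a\beta$ exist, then $\alpha\le\beta$ if and only if $a\alpha\le a\beta$. Every cut above $a\alpha$ has the form $a\beta$.

The first assertion follows from (b). For the second, a cut above $(as,g)$ has the form $(asx,g')$, and $sx\in S$ by (a).

- **(d)** For composable $a\in S$ and $\alpha=(h,t)$, there is a greatest cut of the form $a\beta$ with $\beta\le\alpha$. It is $a*\alpha:=(ax_0,y_0t)$, where $x_0$ is greatest in $J(a,h)$ and $h=x_0y_0$.

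Indeed, the cuts $\beta\le\alpha$ for which $a\beta$ exists are the cuts $(x,yt)$ with $h=xy$ and $x\in J(a,h)$. For such a cut, write $x_0=xz$. Then $y=zy_0$ by (b), so $\beta\le(x_0,y_0t)$.

Call two cuts *equivalent* if each is below the other. By (d), the class of $a*\alpha$ depends only on $a$ and the class of $\alpha$.

**Step 3: $M$ acts on classes of cuts.** Identities act trivially. Given $a,b,ab\in S$, we must show that $(ab)*\alpha$ and $a*(b*\alpha)$ are equivalent.

Suppose that $\beta\le\alpha$ and $(ab)\beta$ exists. Then $b\beta$ exists by (a), and $b\beta\le b*\alpha$. Hence
$$(ab)\beta=a(b\beta)\le a*(b*\alpha). \tag{$**$}$$
In particular, $(ab)*\alpha\le a*(b*\alpha)$.

Conversely, write $b*\alpha=b\beta_0$ with $\beta_0\le\alpha$, and $a*(b*\alpha)=a\gamma$ with $\gamma\le b\beta_0$. Taking $\beta=(1,|\alpha|)$ in $(**)$ and using (c), we obtain
$$b\,(1,|\alpha|)\le\gamma\le b\beta_0.$$
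By (c) again, $\gamma=b\beta_1$ with $\beta_1\le\beta_0\le\alpha$. Thus $a\gamma=(ab)\beta_1\le(ab)*\alpha$, as required.

**Step 4: cancellation and heads.** Let $\tau(g)$ be a cut in the class $g*(1,1)$. It has value $g$. For any cut $(a,g)$, the inequality $(1,g)\le\tau(g)$ gives
$$(a,g)\le a*\tau(g)\le\tau(ag).$$
So, for every $g$, the cut $\tau(g)$ is greatest among the cuts of value $g$.

Suppose that $ag=ag'$ with $a\in S$, and let $\tau(ag)=(h,t)$. Then $h=ax=ax'$, $g=xt$ and $g'=x't$ for some $x,x'$. By (b), $x=x'$, so $g=g'$. As $S$ generates $M$, the category $M$ is left-cancellative.

Let $D(g)$ be the set of left divisors of $g$ in $S$. If $\tau(g)=(h,t)$, then $D(g)=D(h)$, because $\tau(g)$ is greatest. Applying this to $ag$ and using (d), we find $D(ag)=D(ax_0)$, where $x_0$ is greatest in
$$J(a,h)=\{x\in D(g):ax\in S\}.$$
So $D(ag)$ depends only on $a$ and $D(g)$. By induction on the length of $f$, the equality $D(g)=D(h)$ gives $D(fg)=D(fh)$ for every $f\in M$. Thus $h$ is a head of $g$, and $S$ is a Garside family by Corollary 5.

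**Necessity.** Let $S$ be a Garside germ. It inherits left cancellation, and closure under right divisors gives left-associativity.

For composable $a,b\in S$, take a head $t$ of $ab$. After right multiplication by an invertible element, we may assume $t\in S$. Since $a\preceq t\preceq ab$, we have $t=ax$ with $x\in J(a,b)$. If $y\in J(a,b)$, then $ay$ lies in $S$ and divides $ab$, so it divides $ax$. Hence $y\preceq_S x$, and $x$ is greatest.

**Complexity.** Test left-associativity and left cancellation, and tabulate $\preceq_S$, by enumeration in $O(n^3)$ steps. For each composable pair $a,b$, scan $J(a,b)$, starting with $c=1$ and replacing $c$ by $x$ whenever $c\preceq_S x$. If a greatest element exists, the final $c$ is one, and a second scan checks this. The cost is $O(n)$ per pair. ∎
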